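\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{euscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Problem}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dl}{\Delta}
\newcommand{\cler}{\EuScript{CL}}
\newcommand{\clerri}{\EuScript{CL}^\circ}
\newcommand{\gS}{\mathcal{S}}
\newcommand{\gH}{\mathcal{H}}
\newcommand{\gN}{\mathcal{N}}
\newcommand{\gQ}{\mathcal{Q}}
\newcommand{\tvH}{\widetilde{H}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\hele}{{\bf Z}}
\newcommand{\sus}{\subseteq}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Cohen-Macaulay designs]{Existence and non-existence of Cohen-Macaulay designs}
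\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fl{\o}ystad showed that the sheaf which the BGG-correspondence attaches to a
simplicial complex is an $a$'th syzygy sheaf iff the Alexander dual is
$(a+1)$-Cohen-Macaulay. He asked which $f$-vectors such complexes have, and
for constructions of a subclass of them which generalizes Steiner systems.

We settle both problems when the invariants satisfy $d=c+1$, for all $a$ and
$c$ and all large $n$. The generalized Steiner systems exist iff the natural
divisibility conditions hold, and the possible ranks of the sheaf are
determined by a packing number. This proves a conjecture of Abu-Fraiha and
Meshulam, once the necessary divisibility conditions are included in it, and a
case of a conjecture of Terai and Yoshida.

For each larger value of $d-c$ we show that the divisibility conditions do not
suffice in general: if $1\le a<c$, then $c$ must exceed the harmonic mean of
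$a$ and $d$.
\end{abstract}

\maketitle

\section*{Introduction}

Three invariants of a simplicial complex $\dl$ will concern us: the size $n$
of its ground set, the largest size $d$ of a face, and the largest $c$ such
that every $c$-set is a face. If the Alexander dual $\dl^*$ is Cohen-Macaulay,
the BGG-correspondence turns $\dl$ into a coherent sheaf $\gS(\dl)$ on
${\bf P}^{n-1}$, \cite{FV}. The main theorem of Fl{\o}ystad's paper \cite{F1}
says that $\gS(\dl)$ is an $a$'th syzygy sheaf precisely when $\dl^*$ is
$(a+1)$-Cohen-Macaulay in the sense of Baclawski \cite{Ba}. These $\dl$ form
the class $\cler_a$. It has a subclass $\clerri_a$ of block designs, whose
duals are called Cohen-Macaulay designs in \cite{F2}. The theorem does not say
which sheaves actually occur, and \cite{F1} closes with two problems: to find
the $f$-vectors in $\cler_a$, and to construct members of $\clerri_a$.

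We solve both problems for $d=c+1$, all $1\le a<c$ and all large $n$. Put
$\lambda=\binom{n-a-1}{c-a}$. In Section 4 we show that $\clerri_a$ has a
member with these invariants iff
\begin{equation}\label{div}
\binom{c+1-i}{a-i}\ \text{ divides }\ \lambda\binom{n-i}{a-i}
\qquad\text{for } 0\le i\le a .
\end{equation}
One and the same complex works over all fields. For arbitrary large $n$ we show
that the maximal number of $c$-dimensional faces in $\cler_a$ is the maximal
number of $(c+1)$-sets covering each $a$-set at most $\lambda$ times. So
counting is the only restriction, and we get the exact list of ranks of the
$a$'th syzygy sheaves $\gS(\dl)$.

For $a=c$ the members of $\clerri_a$ are the Steiner systems $S(c,d,n)$, and by
Keevash's theorem \cite{K1} divisibility suffices for every $d$ when $n$ is
large. One would like the same for all $a$. In Section 5 we show that this is
false. If $1\le a<c<d<n$, a member of $\clerri_a$ can exist only if
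\[ \frac1a+\frac1d>\frac2c . \]
It follows that $1$ is the only positive value of $d-c$ for which divisibility
suffices for all $a$ and $c$. For $d\ge c+2$ and $1\le a<c$ we prove only
necessary conditions, and we do not classify the invariants that occur.

\medskip

Besides Steiner systems, the examples in \cite{F1} are the bi-Cohen-Macaulay
complexes ($a=0$) and the duals of cyclic polytopes ($a=1$, with one $n$ for
each $c$ and $d$). See also \cite{F2}, and \cite{DS} for manifolds with $a=1$
and $c=2$. The closest earlier work is that of Abu-Fraiha and Meshulam
\cite{AM}. They study complexes in which the link of each $a$-set is a
hypertree \cite{Ka}, and these are the members of $\clerri_a$ with $d=c+1$.
They obtain approximate solutions from the sum complexes of \cite{LMR}, and
exact ones for $a=1$, $c\le 3$ and infinitely many $n$, and they conjecture
existence in general. Terai and Yoshida \cite{TY} study Buchsbaum complexes
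with linear resolution, whose extremal cases are the members of $\clerri_1$.
We prove their existence conjecture for $d=c+1$ and large $n$. They proved
this case for $c\le2$.

Our construction uses Keevash's general decomposition theorem \cite{K2}. That
theorem imposes local conditions, while acyclicity of a link is a global
condition. We make it local by giving the faces of each link levels, so that
the link carries an acyclic matching as in discrete Morse theory \cite{Fo}.
Two difficulties arise. Boundedly many levels must serve all the links at
once, and the faces at the bottom must be joined up by other means. Section 2
deals with the first and Section 3 with the second. As in \cite{AM} we use sum
complexes for an approximate solution. Covering a sparse remainder greedily
from a random reserve is a device of \cite{K1} and \cite{GKLO}.

Section 1 has the preliminaries, and Section 6 lists what remains open.

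\section{Simplicial complexes and divisibility}

We write $[n]=\{1,\ldots,n\}$, and $\binom Ca$ for the set of $a$-subsets of
$C$. Adding and removing elements is written $C+w$ and $C-x$, and $+$ also
denotes disjoint union. Homology is over a fixed field $k$ unless we say
otherwise. Throughout, $m=c-a$, and the letter $A$ denotes an $a$-set.

\subsection{The classes}
A complex is {\it bi-Cohen-Macaulay} if it is Cohen-Macaulay and none of its
restrictions has homology in degree $\ge c$. Let $a\le c<d$. We use the
following descriptions from \cite[Theorems 4.1 and 4.13]{F1}.
\begin{itemize}
\item $\dl$ is in $\cler_a$ iff $\tvH_m(\lk_\dl S)=0$ whenever $|S|\ge a$.
\item $\dl$ is in $\clerri_a$ iff each $\lk_\dl A$ is bi-Cohen-Macaulay with
invariants $n-a$, $d-a$ and $m$.
\end{itemize}
In the second case the number $\phi_j$ of faces of size $j$ in $\lk_\dl A$ is
given by, see \cite{FV} or \cite[Section 4.3]{F1},
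\begin{equation}\label{fpol}
\sum_j\phi_jt^j=(1+t)^{d-c}\sum_{i=0}^m\binom{n-d+m}{i}t^i .
\end{equation}
Counting the faces of size $j$ through a set of size $i$, we see that
$\binom{j-i}{a-i}$ divides $\binom{n-i}{a-i}\phi_{j-a}$ for
$0\le i\le a\le j\le d$. If these conditions hold we call $n$
{\it admissible}. For $d=c+1$ those with $j\le c$ are automatic, and the rest
are (\ref{div}).

\subsection{The case $d=c+1$}
From now on $1\le a<c$. For a set $X$ of $(c+1)$-subsets of $[n]$, let
$\dl(X)$ consist of $X$ and all sets of size $\le c$. Let $Z_A$ be the group
of reduced integral $(m-1)$-cycles of the simplex on $[n]\setminus A$. It is
free of rank $\lambda=\binom{n-a-1}{m}$. The homology of the link of $A$ in
$\dl(X)$ consists of the kernel and the cokernel of the map to $Z_A\otimes k$
given by the boundaries
\begin{equation}\label{bdry}
\partial(F\setminus A),\qquad A\sus F\in X .
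\end{equation}

\begin{lemma}\label{classes}
Let $n\ge c+2$ and let $X$ be non-empty and different from
$\binom{[n]}{c+1}$.

a) $\dl(X)$ is in $\cler_a$ iff the boundaries (\ref{bdry}) are independent
over $k$ for each $A$.

b) If they span $Z_A\otimes k$, the link of $A$ is Cohen-Macaulay.

c) $\dl(X)$ is in $\clerri_a$ iff they are a basis of $Z_A\otimes k$ for each
$A$.
\end{lemma}

\begin{proof}
a) Links of larger sets have dimension less than $m$.

b) Let $Y$ be the link and $v$ a vertex. In the exact sequence
$\tvH_{m-1}(Y)\to\tvH_{m-2}(\lk_Yv)\to\tvH_{m-2}(Y-v)$ the last group is zero,
since $Y$ contains all $m$-sets. So $\tvH_{m-2}(\lk_Yv)=0$. Induction and
Reisner's criterion give the claim.

c) A bi-Cohen-Macaulay link has $\tvH_{m-1}=\tvH_m=0$. The converse follows
from b), since an $m$-cycle in a restriction of $Y$ is an $m$-cycle in $Y$.
\end{proof}

\subsection{Divisible vectors}
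Let $U$ be a finite set, and let the $e_A$ be the standard basis of the
integer vectors indexed by $\binom Ua$. Such a vector $z$ is {\it divisible} if
$\binom{c+1-i}{a-i}$ divides $\sum_{A\supseteq I}z(A)$ for each set $I$ of size
$i\le a$. So (\ref{div}) says that the constant vector $\lambda$ is divisible.
With $\tau=\prod_{i=0}^a\binom{c+1-i}{a-i}$, each $\tau e_A$ is divisible.

\begin{theorem}[\cite{GJ}, \cite{Wi}]\label{GJW}
If $|U|\ge a+c+1$, the divisible vectors are the integer combinations of the
vectors $\sum_{A\sus F}e_A$, where $F$ is a $(c+1)$-subset of $U$.
\end{theorem}

\section{Atoms and molecules}

In this section we set up a decomposition problem whose solutions have
triangular boundary maps in all links. We show that it has no integral
obstruction besides divisibility, and no fractional obstruction. The words
atom and molecule are taken from \cite{K2}.

\subsection{Definitions}
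A {\it slot} is a pair $(A,C)$ with $A\sus C$ and $|C|=c$. It stands for the
face $C\setminus A$ of the link of $A$. If $A\sus F$ and $|F|=c+1$, the
{\it slots of $(A,F)$} are the $m+1$ slots $(A,F-x)$ with $x\in F\setminus A$.

Fix an integer $L$. There are three kinds of {\it atoms} on a $c$-set $C$.
\begin{itemize}
\item A {\it proper} atom $(C,\pi,\ell)$, where $\pi\sus\binom Ca$ is non-empty
and $\ell:\binom Ca\to[L]$. It gives each slot $(A,C)$ the {\it level}
$\ell(A)$, and it {\it owns} the slots with $A\in\pi$.
\item The {\it blank} atom. It owns all slots on $C$ and prescribes no levels.
\item The {\it early} atom. It owns no slots and gives all slots on $C$ the
level $-\infty$. We read $(C,\emptyset,\ell)$ as this atom.
\end{itemize}
Bijections of $c$-sets carry atoms to atoms. The {\it charge} $\ch(\alpha)$ of
an atom is the sum of $e_A$ over the slots $(A,C)$ it owns. We extend $\ch$
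additively, and identify a set of atoms with its sum.

\begin{definition}\label{mol}
A {\it molecule} is a non-empty finite set $H$ of atoms, at most one on each
$c$-set, for which one can choose a set $Y$ of $(c+1)$-sets, and real levels
for the slots of the blank atoms, such that:

i) each $c$-subset of a member of $Y$ carries an atom of $H$;

ii) for $A\sus F\in Y$, one slot of $(A,F)$, its {\it top}, has a strictly
higher level than the others;

iii) taking tops is a bijection from these pairs $(A,F)$ to the slots owned by
the atoms of $H$.
\end{definition}

By iii), $\ch(H)=\sum_{F\in Y}\sum_{A\sus F}e_A$ is divisible.

\begin{example}
A single early atom is a molecule, with $Y=\emptyset$.

Next let $|F|=c+1$. Choose $y(A)\in F\setminus A$ for each $A\sus F$, and
$\ell_x:\binom{F-x}{a}\to[L]$ for each $x\in F$. Suppose that
$\ell_{y(A)}(A)>\ell_x(A)$ for all other $x\in F\setminus A$. Then the atoms
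$(F-x,y^{-1}(x),\ell_x)$ form a molecule with $Y=\{F\}$. We call it a
{\it row}.
\end{example}

Given an integer $K$, a {\it window} on $U$ is a function
$t:\binom Ua\to[L-K-1]$. The {\it offset} of a slot $(A,C)$ is its level minus
$t(A)$. A proper atom is {\it inner} if its offsets lie in $\{1,\ldots,K\}$. A
row is {\it in the window} if all $\ell_x(A)-t(A)$ lie in $\{0,\ldots,K+1\}$.

\subsection{Escaping from extreme levels}
An atom with levels near $1$ or $L$ need not lie in any row. The next lemma
ties it to inner atoms.

\begin{lemma}\label{escape}
There are $K\ge3$ and $q\ge a+c+1$, depending only on $a$ and $c$, with the
following property. Let $L\ge K+2$, let $t$ be a window on a set $U$ with
$|U|\ge q$, and let $\alpha$ be a proper atom on $U$. Then $\alpha$ lies in a
molecule on at most $q$ vertices of $U$ whose other proper atoms are inner.
\end{lemma}

\begin{proof}
Let $\alpha=(C,\pi,\ell)$. Call a $c$-set {\it near} if it has at least $a$
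vertices in $C$. We {\it treat} a slot $(A,C')$, with $C'$ near, as follows.
Choose an $a$-set $A_0\sus C'\cap C$ and a new vertex $w$, and put $F=C'+w$
into $Y$. Set $y_F(A)=w$. If $A\ne A_0$, pick $z\in A\setminus A_0$ and set
$y_F(A')=z$ for all $A'\sus F-z$. Every remaining $a$-subset $A'$ of $F$
differs from $A_0$, and we choose $y_F(A')$ in $A_0\setminus A'$. For each
$x\in C'$ we put an atom on $F-x$:
\begin{itemize}
\item the early atom, if $y_F^{-1}(x)$ is empty;
\item otherwise, if $F-x$ is not near, a proper atom owning the slots given by
$y_F^{-1}(x)$, with levels to be chosen;
\item otherwise the blank atom, and then we treat all slots $(A',F-x)$ with
$y_F(A')\ne x$.
\end{itemize}

Start by treating the slots owned by $\alpha$. No slot on $F-z$ needs
treatment. So further treatments occur only for $x\in A_0$, where $F-x$ has
fewer vertices in $C$ than $C'$ has. Hence the process stops after a number of
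steps bounded in terms of $a$ and $c$. The map $(A',F)\mapsto(A',F-y_F(A'))$ is
a bijection onto the owned slots.

Each $F$ contains one old $c$-set and $c$ new ones, so the incidence graph of
$Y$ and its $c$-sets is a tree. For each $A'$ we can therefore give the slots
$(A',\cdot)$ integer heights, in an interval of bounded length, so that
$(A',F-y_F(A'))$ is one higher than the other slots of $(A',F)$ whenever
$A'\sus F\in Y$. We may add a constant for each $A'$. If $A'\sus C$, choose it
so that $(A',C)$ has height $\ell(A')$. Otherwise choose it so that all heights
lie in $t(A')+\{1,\ldots,K\}$, which is possible for $K$ large. Use the heights
as levels, except on the early atoms. The proper atoms other than $\alpha$ are
not near, so they involve no $A'\sus C$ and are inner.
\end{proof}

We fix $K$ and $q$, and let $\gH$ be the finite set of all molecules on $[q]$.
A {\it copy} of $H\in\gH$ is its image $\varphi(H)$ under an injection
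$\varphi$ defined on $[q]$.

\subsection{The lattice}

\begin{lemma}\label{window}
Let $t$ be a window on $U$, where $|U|\ge q$. Consider the free abelian group
on the atoms on $U$, modulo the early atoms and the rows in the window. There
is a homomorphism $\Psi$ to this group from the integer vectors on $\binom Ua$,
vanishing on divisible vectors, such that each inner atom $\alpha$ has class
$\Psi(\ch\alpha)$.
\end{lemma}

\begin{proof}
Given $C$ and $\pi$, take $F=C+w$ and $y$ with $y^{-1}(w)=\pi$. On the other
$c$-subsets of $F$ use offset $K+1$ for owned slots and $0$ for the rest. This
is a row for every inner atom $(C,\pi,\ell)$. So the class of this atom does
not depend on $\ell$. Denote it by $[C,\pi]$, with $[C,\emptyset]=0$. Using
offsets $2$ and $1$ we get
\begin{equation}\label{rowrel}
\sum_{x\in F}[F-x,y^{-1}(x)]=0\qquad\text{for all $F$ and $y$}.
\end{equation}

Let $C=F-x$ and $C'=F-x'$ be distinct, let $A\sus C\cap C'$, and let
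$\pi\sus\binom Ca$ omit $A$. Since $|C\cap C'|\ge a$, every $a$-set $A'\ne A$
misses a vertex of $C\cap C'$. So there is a $y$ with $y^{-1}(x)=\pi+A$ and
$y^{-1}(x')=\emptyset$. Changing $y(A)$ to $x'$ and comparing the two relations
(\ref{rowrel}) gives
\[ [C,\pi+A]-[C,\pi]=[C',\{A\}] . \]
Any two $c$-sets containing $A$ are connected by such exchanges. So the case
$\pi=\emptyset$ shows that $[C,\{A\}]$ depends only on $A$. Call it
$\Psi(e_A)$. Then $[C,\pi]=\sum_{A\in\pi}\Psi(e_A)$. By (\ref{rowrel}) and
Theorem \ref{GJW}, $\Psi$ vanishes on divisible vectors.
\end{proof}

\begin{proposition}\label{lattice}
Let $n\ge q$. A set of atoms on $[n]$ with divisible charge is an integer
combination of copies of members of $\gH$.
\end{proposition}

\begin{proof}
Fix a window and work modulo all copies. It is enough to show that every atom
$\alpha$ has class $\Psi(\ch\alpha)$. We know this for early and inner atoms.
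In a row containing an inner atom which owns all its slots, we may replace that
atom by the blank one and still have a molecule. This settles blank atoms. For
any other $\alpha$ take the molecule of Lemma \ref{escape}. Both its class and
$\Psi$ of its charge are zero, and the claim holds for all its other atoms.
\end{proof}

\subsection{Positive weights}
A {\it random column} on $C$ is obtained by choosing
$\kappa:\binom Ca\to\{0,\ldots,m\}$ and $\ell:\binom Ca\to[L]$ uniformly and
independently. It consists of the proper atoms $(C,\kappa^{-1}(j),\ell)$ given
by the non-empty fibres of $\kappa$. These have the same levels, and each slot
on $C$ is owned by exactly one of them. For a proper atom $\alpha$ on $C$, let
$g(\alpha)>0$ be the probability that the column contains $\alpha$.

For $H\in\gH$, let $\nu_H(\alpha)$ be the number of pairs consisting of an atom
of $H$ and a bijection of $c$-sets carrying it to $\alpha$.

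\begin{proposition}\label{weights}
If $L$ is large, there are numbers $x_H>0$, $H\in\gH$, such that
$\sum_Hx_H\nu_H(\alpha)=g(\alpha)$ for all proper atoms $\alpha$.
\end{proposition}

\begin{proof}
The $\nu_H$ and $g$ lie in the space of functions on proper atoms which are
invariant under bijections. It suffices to show that $g$ is in the interior of
the cone spanned by the $\nu_H$. If not, there is an invariant function
$\xi\ne0$ such that
\[ \xi(H)\ge0\ \text{ for all molecules $H\in\gH$},\qquad
{\bf E}\,\xi(\text{random column})\le0 . \]
Here $\xi$ is taken to be zero on blank and early atoms, and is extended
additively. In this proof the constants in $O(\cdot)$ depend only on $a$ and
$c$.

Fix a $(c+1)$-set $F$. Independently for each $A\sus F$, choose
$y(A)\in F\setminus A$ and $t(A)\in[L]$ uniformly. Choose also numbers
$o_x(A)\in\{0,\ldots,K+1\}$, for $x\in F\setminus A$, uniformly subject to
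having their strict maximum at $x=y(A)$. Let $\ell_x(A)\in[L]$ be congruent to
$t(A)+o_x(A)$ modulo $L$, and let $R$ be the set of atoms
$(F-x,y^{-1}(x),\ell_x)$. For each $x$ the function $\ell_x$ is uniform and
independent of $y^{-1}(x)$, and the latter contains each $A\sus F-x$
independently with probability $1/(m+1)$. So each atom of $R$ is distributed
like $(F-x,\kappa^{-1}(0),\ell)$, and therefore ${\bf E}\,\xi(R)\le0$.

Let $\mathcal E$ be the event that all $t(A)\le L-K-1$. It fails with
probability $O(1/L)$, and when it holds $R$ is a row. So
$\sigma={\bf E}(\xi(R)1_{\mathcal E})\ge0$. We claim that
\begin{equation}\label{lower}
\xi(\alpha)\ge-O(\sigma)\qquad\text{for every proper atom $\alpha$}.
\end{equation}

For a window $t$ on $[q]$, let $\Sigma(t)$ be the sum of $\xi$ over the rows in
the window. All its terms are non-negative. A row in the window is given by one
of boundedly many triples $(F,y,o)$, and in the experiment above each $(y,o)$
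has probability bounded below. Hence the average of $\Sigma(t)$ over all windows
is $O(\sigma)$. Fix a window with $\Sigma(t)=O(\sigma)$.

If $\alpha'$ is inner, Lemma \ref{window} writes $\tau\alpha'$ as an integer
combination of early atoms and rows in the window. In terms of offsets this is
one of finitely many identities, which depend on neither $t$ nor $L$. So the
coefficients are $O(1)$, and $|\xi(\alpha')|=O(\sigma)$. Now (\ref{lower})
follows from $\xi(H)\ge0$ for the molecule $H$ of Lemma \ref{escape}.

Using (\ref{lower}) outside $\mathcal E$ we get
$0\ge{\bf E}\,\xi(R)\ge\sigma-O(\sigma/L)$. For $L$ large this forces
$\sigma=0$. Then $\xi\ge0$ by (\ref{lower}). Since $g>0$ and a random column has
expected value $\le0$, we get $\xi=0$, a contradiction.
\end{proof}

Fix such an $L$. Multiply all $x_H$ by a common factor and define
\begin{equation}\label{palpha}
p_\alpha=\sum_Hx_H\nu_H(\alpha)>0
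\end{equation}
for all atoms. The factor can be chosen so that $p_\alpha$ is the probability
of $\alpha$ in the following experiment on a $c$-set: take the early atom with
a certain probability $p$, the blank atom with a certain probability $p'$, and
otherwise a random column.

\subsection{Keevash's theorem}
If $D$ is a $(c-1)$-set and $\alpha$ is an atom on $D+*$, where $*$ is a new
symbol, let $\alpha(w)$ be the atom obtained by substituting $w\notin D$ for
$*$.

\begin{theorem}[{\cite[Theorem 3.1]{K2}}]\label{keevash}
There is an integer $h$ such that for every $\omega>0$ there are $\eta>0$ and
$n_0$ with the following property. A set $G$ of atoms on $[n]$, $n\ge n_0$, is a
disjoint union of copies of members of $\gH$ provided that:

i) $G$ is an integer combination of such copies;

ii) the pairs $(H,\varphi)$ with $\varphi(H)\sus G$ can be given weights between
$\omega n^{c-q}$ and $\omega^{-1}n^{c-q}$ so that, for each $\alpha\in G$, the
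pairs with $\alpha\in\varphi(H)$ have total weight between $1-\eta$ and
$1+\eta$;

iii) for any $j\le h$ distinct $(c-1)$-sets $D_i$ and atoms $\alpha_i$ on
$D_i+*$, at least $\omega n$ vertices $w$ have all $\alpha_i(w)\in G$.
\end{theorem}

In the language of \cite{K2}, see also \cite{K3}, this is the case $r=c$,
$\Sigma=S_q$, with $\Phi$ the complex of all injections from subsets of $[q]$
to $[n]$. The coordinates of the vector values are indexed by the atoms on
$[c]$. An atom on $C$ is encoded by giving each bijection $B\to C$ the basis
vector of the atom pulled back to $B$, where $B$ is identified with $[c]$ in
increasing order. Distinct atoms have disjoint supports, so the system is
elementary. Condition ii) is regularity, and iii) gives extendability by adding
one vertex at a time.

\section{Complexes with acyclic links}

\begin{theorem}\label{main}
Let $1\le a<c$ and $T\ge0$ be given, and let $n$ be large. Let $\delta$ be an
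integer vector on $\binom{[n]}{a}$ with all $|\delta(A)|\le T$, such that
$\lambda+\delta$ is divisible. Then there is a set $X$ of $(c+1)$-subsets of
$[n]$ such that for every $A$:

a) $A$ lies in exactly $\lambda+\delta(A)$ members of $X$;

b) the boundaries (\ref{bdry}) generate $Z_A$ if $\delta(A)\ge0$, and are part
of a basis of $Z_A$ if $\delta(A)\le0$.
\end{theorem}

The proof takes up this section. In each link we choose a set of faces of size
$m$, the roots, which supports no cycle. We then arrange that, modulo
boundaries, every other face of size $m$ is a combination of roots.

Enlarge $h$ so that it exceeds $\binom qc$ and $c(m^2+1)$. We choose a small
$\theta>0$, then a large prime $b$, and finally $n$ large. Constants in
$O(\cdot)$ depend only on $a$, $c$ and the data of Section 2, unless a
subscript says otherwise.

\subsection{Random atoms}
By \cite{K1} there is a Steiner system $S(c,b,n')$ with $n\le n'\le n+b!$,
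since the divisibility conditions hold when $n'\equiv b$ modulo $b!$. Intersect
its blocks with $[n]$ and keep those with at least $c$ points. Every $c$-set
lies in exactly one block. A $(c-1)$-set lies in $O(n/b)$ blocks, and at most
$b!$ of these are {\it short}, that is, have fewer than $b$ points.

Declare each block {\it early} with probability $p$, independently. The
$c$-sets in early blocks, and their slots, are called early, and the others
{\it late}. Put the early atom on each early $c$-set. On each late $c$-set put,
independently, the blank atom with probability $p'/(1-p)$ and otherwise a
random column. Let $G_0$ be the resulting set of atoms. Each late slot is owned
by exactly one of them. Finally {\it mark} each $c$-set independently with
probability $\theta$.

With probability tending to $1$, each $(c-1)$-set lies in at most $2\theta n$
marked sets, and the following holds. For $j'\le j\le h$, distinct $(c-1)$-sets
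$D_1,\ldots,D_j$ and atoms $\alpha_i$ on $D_i+*$, the number of $w$ with all
$\alpha_i(w)\in G_0$, and with $D_i+w$ marked for $i\le j'$, is
\begin{equation}\label{typ}
(1+o(1))\,n\,\theta^{j'}\prod_{i=1}^jp_{\alpha_i}.
\end{equation}
Indeed, a block containing $D_i+w$ and $D_{i'}+w$ is determined by
$D_i\cup D_{i'}$. So for all but $O_b(1)$ vertices $w$ the sets $D_i+w$ lie in
distinct blocks, and the expectation is as stated. The count depends on the
independent choices in at most $hn$ blocks, each of which changes it by at most
$b$. The bounded differences inequality and a union bound give (\ref{typ}). We
fix such an outcome. There is a $\gamma>0$, depending on $\theta$ but not on
$b$, such that all the counts (\ref{typ}) exceed $\gamma n$.

\subsection{The early blocks}
Let $P$ be the set of $(c+1)$-subsets of $\hele/b$ with sum in
$\{0,\ldots,m\}$. For a given $A$, the sets $F\setminus A$ with $A\sus F\in P$
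are the $(m+1)$-sets which avoid $A$ and have their sum in a certain interval of
$m+1$ residues. By \cite[Theorem 1.3]{LMR}, the complex formed by all
$(m+1)$-subsets of $\hele/b$ with sum in such an interval, and all smaller sets,
is collapsible. Reverse a collapse. We obtain an ordering of the pairs $(A,F)$,
and a matching of each with one of its slots, such that every other slot of
$(A,F)$ is either unmatched or matched with an earlier pair.

The complex just mentioned has $\binom{b-1}{m}$ faces of size $m+1$, and each
vertex lies in at most $(m+1)\binom{b-1}{m-1}$ of them. So $O(b^{m-1})$ slots
are unmatched for each $A$, and $O(b^{c-1})$ in all.

Transport $P$ and these matchings to each early block of size $b$ by an
independent random bijection, and put the resulting $(c+1)$-sets into $X$. The
early slots that are not matched, including all those in short early blocks,
are called {\it waste}. For a $(c-1)$-set $D$ in an early block of size $b$,
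the number of waste slots $(A,C)$ in the block with $D\sus C$ has expectation
$O(1)$, and is at most $2^cb$. By Hoeffding's inequality we can choose the
bijections so that, with $\eps=O(1/b)$,
\begin{equation}\label{waste}
\text{each $(c-1)$-set lies in $C$ for at most $\eps n$ waste slots $(A,C)$.}
\end{equation}
Every early block containing $A$ has a waste slot $(A,C)$, as one sees from the
first pair in the ordering if there is one. By (\ref{typ}), each $A$ therefore
has more than $T$ waste slots.

\subsection{Roots}
Call a slot $(A,C)$ {\it available} if $C$ is marked and $G_0$ contains the atom
$(C,\{A\},\ell)$ with $\ell$ constant equal to $1$. For each $A$ choose a vertex
$r=r(A)\notin A$. Let $N$ be an $(m-1)$-set disjoint from $A+r$. If
$(A,A+N+r)$ is available, call $N$ {\it plain} for $A$ and put $v(A,N)=r$.
Otherwise choose $v=v(A,N)$ outside $A+N+r$ so that $(A,A+N+v)$ is available
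and $N-u+v$ is plain for all $u\in N$. By (\ref{typ}) there are at least
$\gamma n$ choices.

For a suitable $\mu$ depending on $\gamma$, we can arrange the following.
\begin{itemize}
\item[(R1)] For each $(a-1)$-set $I$ and vertex $v$, at most $\mu$ sets
$A\supseteq I$ have $r(A)=v$.
\item[(R2)] For each $(c-2)$-set $E$ and vertex $v$, at most $\mu$ pairs $(A,N)$
with $N$ not plain and $E\sus A+N$ have $v(A,N)=v$.
\end{itemize}
To see this, make the choices one at a time, first all the $r(A)$. A given $I$
or $E$ is involved in $O(n)$ choices, so at any time it excludes $O(n/\mu)$
vertices. Each choice involves $O(1)$ sets $I$ or $E$.

The $m$-sets $\rho(N)=N+v(A,N)$ are the {\it roots} of $A$, and the slots
$(A,A+\rho(N))$ are the {\it root slots}. A set $N$ which is not plain lies in
no root besides $\rho(N)$. A plain $N$ lies in no root containing $r$ besides
$\rho(N)$. Hence the roots are distinct, and
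\begin{equation}\label{nocycle}
\text{no non-zero element of $Z_A$ is supported on the roots of $A$.}
\end{equation}
There are $\binom{n-a-1}{m-1}$ roots, so $A$ has exactly $\lambda$ other slots.

\subsection{Connecting the waste to the roots}
Let $(A,A+M)$ be a waste slot. It is early, so $M$ is not a root. Let $\gN$
consist of the $(m-1)$-subsets of $M$ that avoid $r=r(A)$, together with the
sets $N-u+v(A,N)$, $u\in N$, for those $N$ among them that are not plain. Put
\[ \gQ=\{M\}\cup\{\rho(N)\mid N\in\gN\}. \]
Every $(m-1)$-subset of a member of $\gQ$ lies in $\gN$ or contains $r$. Add to
$M$ integer multiples of the $\rho(N)$ so as to cancel each $N\in\gN$ in the
boundary, the plain $N$ last. The boundary is then a cycle all of whose
simplices contain $r$, so it is zero. We have found
\[ z_M\in Z_A,\qquad z_M=M+(\text{a combination of the roots in $\gQ$}). \]

We create one {\it task} for each waste slot. If $\delta(A)<0$ we omit
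$|\delta(A)|$ of the tasks of $A$. If $\delta(A)>0$ we take $\delta(A)$ of them
twice. To perform a task we choose a further vertex $w$, its {\it apex}, and put
the sets
\[ F_Q=A+Q+w,\qquad Q\in\gQ, \]
into $X$. Since $z_M$ is the boundary of the cone over $z_M$ with apex $w$, it is
then an integer combination of the boundaries (\ref{bdry}). We require the
following of $w$.
\begin{itemize}
\item[(a)] For $Q\in\gQ$ and $x\in A$, the set $F_Q-x$ is marked and carries the
atom of $G_0$ with
\[ \pi=\{A'\sus F_Q\mid A'\ne A,\ \min(A\setminus A')=x\}, \]
with level $5$ on $\pi$ and $4$ elsewhere. Note that $A-x+w$ is in $\pi$.
\item[(b)] For $N\in\gN$, the set $A+N+w$ is marked and carries the atom of
$G_0$ with $\pi=\{A\}$ and constant level, equal to $2$ if $N$ is plain and to
$3$ if not.
\item[(c)] If $N$ is an $(m-1)$-subset of a member of $\gQ$ and $r\in N$, then
$A+N+w$ is early.
\end{itemize}
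These are conditions on sets $D+w$ for fewer than $h$ distinct $(c-1)$-sets $D$.
By (\ref{typ}) at least $\gamma n$ vertices satisfy them. We say that the task
{\it uses} the sets and atoms in (a) and (b), and we call the corresponding $D$
its {\it bases}.

The remaining $c$-subset $A+Q$ of $F_Q$ is early or has all levels equal to $1$.
So for $A'\ne A$ the pair $(A',F_Q)$ has a top, of level $5$, owned by an atom in
(a). The pair $(A,F_{\rho(N)})$ has the top $(A,A+N+w)$, because its other slots
containing $w$ are early if $N$ is plain and have level $2$ if not. Thus taking
tops is a bijection from the pairs $(A',F_Q)$ other than $(A,F_M)$ to the slots
owned by the atoms used.

\begin{lemma}
The apices can be chosen so that no $c$-set is used twice.
\end{lemma}

\begin{proof}
We first show that a $(c-1)$-set $D$ is a base of at most $\eps'n$ tasks, where
$\eps'=O(\mu^2\eps)$. By (\ref{waste}), $D=A-x+M$ for at most $2\eps n$ tasks.
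Every other base has the form $A+N$ or $A-x+\rho(N)$ with $N\in\gN$. A given $D$
has this form for $O(\mu)$ pairs $(A,N)$, by (R1) when $N$ is plain and by (R2)
when it is not. Given $(A,N)$, we have $N\in\gN$ only if $N\sus M$, or
$N=N'-u+v(A,N')$ for some $N'\sus M$ which is not plain. By (R2) there are
$O(\mu)$ such $N'$. So by (\ref{waste}), $N\in\gN$ for $O(\mu\eps n)$ tasks of
$A$. This proves the bound.

Perform the tasks one by one. For a $(c-2)$-set $E$, let $s(E,w)$ be the number
of sets $D+w$ used so far with apex $w$ and $E\sus D$. Then
$\sum_ws(E,w)\le\eps'n^2$. Reject $w$ if $s(E,w)\ge\sqrt{\eps'}\,n$ for a subset
$E$ of a base of the current task. This rejects $O(\sqrt{\eps'}\,n)$ vertices,
and it keeps every $s(E,w)$ below $\sqrt{\eps'}\,n+O(1)$.

A $(c-1)$-set $D$ lies in at most $\eps'n$ used sets with apex outside $D$, and
in $\sum_{w\in D}s(D-w,w)$ with apex in $D$. So avoiding the sets already used
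rejects another $O(\sqrt{\eps'}\,n)$ vertices. As $\gamma$ and $\mu$ do not
depend on $b$, fewer than $\gamma n$ vertices are rejected when $b$ is large.
\end{proof}

\subsection{The decomposition}
Let $X_0$ be the family of $(c+1)$-sets chosen so far, counted with
multiplicity. Let $G$ be $G_0$ without the atoms owning root slots and the atoms
used by tasks. These two kinds of atoms are different, since their levels
differ. We check the hypotheses of Theorem \ref{keevash}.

The $\lambda$ slots of $A$ which are not root slots are of four kinds: matched
early slots, waste slots, slots owned by atoms used by tasks, and slots owned by
$G$. Those of the first and third kinds correspond to the pairs $(A,F)$ with $F$
in $X_0$, except for one pair for each task of $A$. The number of tasks of $A$ is
the number of its waste slots plus $\delta(A)$. Hence
\begin{equation}\label{charge}
\ch(G)=\lambda+\delta-\sum_{F\in X_0}\sum_{A\sus F}e_A .
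\end{equation}
This is divisible, so i) holds by Proposition \ref{lattice}.

All removed atoms lie on marked sets. By (\ref{typ}), the count in iii) is
therefore $(1+O(\theta))\,n\prod_ip_{\alpha_i}$. Give the pair $(H,\varphi)$ the
weight
\[ x_H\,n^{c-q}\prod_{\alpha'\in H}p_{\alpha'}^{-1}. \]
To count the $\varphi$ with $\alpha\in\varphi(H)\sus G$, first map an atom of $H$
to $\alpha$, in $\nu_H(\alpha)$ ways, and then add the other $q-c$ vertices one
at a time. By (\ref{palpha}) the total weight on $\alpha$ is
\[ (1+O(\theta))\sum_Hx_H\nu_H(\alpha)/p_\alpha=1+O(\theta). \]
So ii) and iii) hold with an $\omega$ independent of $\theta$, once $\theta$ is
small enough.

Thus $G$ is a disjoint union of molecules. For each of them take a set $Y$ and
levels as in Definition \ref{mol}. Let $X$ consist of $X_0$ and all these $Y$.

\subsection{Conclusion of the proof}
Every slot now has a well-defined level. Indeed, the atoms of a column have the
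same levels, and a blank atom is alone on its $c$-set and lies in one molecule.
Each late slot which is not a root slot is the top of exactly one of the pairs
$(A,F)$ coming from molecules and from tasks, leaving out the pairs $(A,F_M)$.

No $(c+1)$-set $F$ has been chosen twice. The sets from early blocks are
distinct and have only early $c$-subsets, while all other chosen sets have a
late one. If one of those others occurred twice, take $A'\sus F$ for which
neither occurrence is a left-out pair. This is possible since
$\binom{c+1}a\ge3$. Both occurrences of $(A',F)$ would have the same top, a
contradiction. Part a) of the theorem now follows from (\ref{charge}).

Fix $A$. Let $B\sus Z_A$ be generated by the boundaries (\ref{bdry}) and, if
$\delta(A)<0$, by the cycles $z_M$ of the omitted tasks. We claim that every
$m$-set $M$ disjoint from $A$ is congruent modulo $B$ to an integer combination
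of roots. For waste slots this holds because $z_M\in B$. For matched early slots
it follows by induction along the ordering in the block. A late slot which is
not a root slot is the top of some $(A,F)$, and $\partial(F\setminus A)$
expresses it by slots of lower level. So the claim follows by induction on the
level.

By (\ref{nocycle}) we get $B=Z_A$. If $\delta(A)\le0$, we have generated a free
abelian group of rank $\lambda$ by $\lambda$ elements, so these form a basis.
This proves Theorem \ref{main}. \qed

\section{The hierarchy when $d=c+1$}

In this section $1\le a<c$ are fixed and $n$ is large.

\begin{theorem}\label{designs}
The class $\clerri_a$ contains a complex with invariants $n$, $d=c+1$ and $c$
iff (\ref{div}) holds. The complex can be chosen so that the links of all
$a$-sets are acyclic over $\hele$. It is then in $\clerri_a$ over every field.
\end{theorem}

\begin{proof}
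Necessity was noted in Section 1. For sufficiency take $\delta=0$ in Theorem
\ref{main} and apply Lemma \ref{classes} c).
\end{proof}

Let $\Pi(n)$ be the packing number, the largest size of a family of
$(c+1)$-subsets of $[n]$, repetitions allowed, covering each $a$-set at most
$\lambda$ times.

\begin{theorem}\label{ranks}
Consider the complexes $\dl$ with invariants $n$, $d=c+1$ and $c$ for which
$\gS(\dl)$ is an $a$'th syzygy sheaf. Over any field, their numbers $f_c$ of
$c$-dimensional faces are exactly the integers $1,\ldots,\Pi(n)$. The ranks of
their sheaves are exactly the integers from $\binom{n-1}{c}-\Pi(n)$ to
$\binom{n-1}{c}-1$.
\end{theorem}

\begin{proof}
Lemma \ref{classes} a) gives $f_c\le\Pi(n)$. Conversely, take a largest packing,
covering $A$ exactly $\lambda+\delta(A)$ times. Then $\delta\le0$ and
$\lambda+\delta$ is divisible. By adding vectors $\tau e_A$ we can make
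$-\tau<\delta(A)\le0$ for all $A$. Theorem \ref{main} gives an $X$ with
$|X|\ge\Pi(n)$, and by Lemma \ref{classes} a), $\dl(X')$ is in $\cler_a$ for
every non-empty $X'\sus X$.

The rank of $\gS(\dl)$ is $\dim\tvH_{c-1}(\dl)$ by \cite[Corollary 3.5]{F1}.
Since $\tvH_c(\dl)=0$, this equals $\binom{n-1}{c}-f_c$.
\end{proof}

\begin{remark}
The proof also shows that $\binom{c+1}{a}\Pi(n)=\lambda\binom na-e$, where $e$ is
the least value of $\sum_A|\delta(A)|$ for $\delta\le0$ with $\lambda+\delta$
divisible. For $a=1$ this gives $\Pi(n)=\lfloor n\lambda/(c+1)\rfloor$.
\end{remark}

Abu-Fraiha and Meshulam \cite[Corollary 3 and Theorem 4]{AM} show that if
$\tvH_{m-1}$ vanishes for the links of all $a$-sets in $\dl(X)$, then
\[ \dim\tvH_{c-1}(\dl(X))\le
\binom{n-1}{c}-\lambda\binom na\Big/\binom{c+1}{a}, \]
with equality iff all these links are acyclic. Theorem \ref{designs} gives the
following.

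\begin{corollary}
This bound is attained iff (\ref{div}) holds.
\end{corollary}

Conjecture 14 of \cite{AM} predicts that the bound is attained for large $n$
whenever it is an integer. That is the case $i=0$ of (\ref{div}). For $a=1$ it
is the only condition, and the conjecture holds as stated. In general the other
conditions must be added, as Steiner triple systems already show.

The next corollary is \cite[Conjecture 2.9]{TY} for large codimension, in the
case where the degree of the linear resolution equals the Krull dimension. The
necessity of its bound is proved in \cite{TY}.

\begin{corollary}
Let $c\ge2$ and let $n$ be large. For each integer $j$ with
$0\le j\le\binom{n-2}{c}/(c+1)$ there is a $c$-dimensional Buchsbaum complex
$\dl$ on $[n]$ whose Stanley-Reisner ideal has a $(c+1)$-linear resolution, with
$\dim\tvH_{c-1}(\dl)=j$.
\end{corollary}

\begin{proof}
Take $a=1$. Let $\delta$ be $1$ on at most $c$ vertices and $0$ elsewhere, with
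$\lambda+\delta$ divisible. Take $X$ from Theorem \ref{main}. By Lemma
\ref{classes} b), $\dl(X)$ is Buchsbaum. A non-zero $c$-cycle would give non-zero
top cycles in the links of at least $c+2$ vertices, so $\tvH_c(\dl(X))=0$. Hence
\[ \dim\tvH_{c-1}(\dl(X))=\binom{n-1}{c}-\Big\lceil\frac{n\lambda}{c+1}\Big\rceil
=\Big\lfloor\binom{n-2}{c}\Big/(c+1)\Big\rfloor . \]
As long as this dimension is positive, we can add a $(c+1)$-set which lowers it
by one and keeps $\tvH_c=0$. The vertex links stay Cohen-Macaulay. All $c$-sets
are faces and no restriction has homology in degree $\ge c$, so the resolution is
linear by Hochster's formula.
\end{proof}

\section{An obstruction when $d\ge c+2$}

The obstruction comes from counting pairs of adjacent facets. For manifolds with
$a=1$ and $c=2$ a count of this kind appears in \cite{DS}.

\begin{theorem}\label{harmonic}
Let $\dl$ be in $\clerri_a$, with $1\le a<c<d<n$. Then
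\begin{equation}\label{fisher}
(n-d)(cd+ac-2ad)\ge c(d-a).
\end{equation}
In particular $1/a+1/d>2/c$.
\end{theorem}

\begin{proof}
The links of the $a$-sets are pure of the same dimension, so $\dl$ is pure. Let
$f$ be the number of facets. For a face $R$ of size $d-1$, let $\mu(R)$ be the
number of facets containing it, and put $\beta=\sum_R(\mu(R)-1)$.

Let $u=n-d$. By (\ref{fpol}) each $\lk_\dl A$ has
$\phi_{d-a}=\binom{u+m}{m}$ facets. The sum corresponding to $\beta$ in this link
is
\[ (d-a)\phi_{d-a}-\phi_{d-a-1}=m\binom{u+m}{m}-\binom{u+m}{m-1}
=\frac{mu}{u+1}\,\phi_{d-a}. \]
Summing over $A$ gives
$\binom{d-1}{a}\beta=\frac{mu}{u+1}\binom da f$, that is
\begin{equation}\label{beta}
\beta=\frac{d}{d-a}\cdot\frac{mu}{u+1}\,f .
\end{equation}

For a facet $F$, let $J(F)$ be the set of $x\in F$ with $\mu(F-x)\ge2$. We claim
that $|J(F)|\ge c$. If not, choose a $(c-1)$-set $D$ with $J(F)\sus D\sus F$.
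Since $|D|\ge a$, the link of $D$ is Cohen-Macaulay, so its facets are connected
through faces of codimension one. But $F\setminus D$ shares no such face with
another facet. Hence $F$ is the only facet containing $D$. As $D+v$ is a face
for every $v\notin D$, this gives $F=[n]$, a contradiction. Therefore
\[ cf\le\sum_F|J(F)|=\sum_{\mu(R)\ge2}\mu(R)\le2\beta . \]
With (\ref{beta}) this reads $c(d-a)(u+1)\le2d(c-a)u$, which is (\ref{fisher}).
\end{proof}

\begin{example}
The cyclic intervals of length $d\ge3$ in $\hele/(2d-1)$ are the facets of a
complex in $\clerri_1$ with $c=2$. Here (\ref{fisher}) is an equality.
\end{example}

\begin{example}\label{exa}
Let $c=a+1$ and $a\ge2$. The inequality $1/a+1/d>2/c$ becomes
$d<a+2+2/(a-1)$. So $d=c+1$, unless $(a,c,d)=(2,3,5)$. For $c=a+1\ge4$,
Theorems \ref{designs} and \ref{harmonic} therefore decide existence for every
fixed $d>c$ and all large $n$.
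\end{example}

\begin{corollary}
Let $s\ge1$. The following statement is true iff $s=1$: for all $0\le a\le c$,
and all sufficiently large admissible $n$, the class $\clerri_a$ contains a
complex with invariants $n$, $d=c+s$ and $c$.
\end{corollary}

\begin{proof}
Let $s=1$. For $a=0$ take the cone over the complex of all sets of size $\le c$
in $[n-1]$. For $a=c$ use \cite{K1}, and otherwise Theorem \ref{designs}.

For $s\ge2$ take $a=3$ and $c=4$. By Example \ref{exa} there is no such complex
for any $n>d$. But infinitely many $n$ are admissible. Indeed, the quotients
$\binom{n-i}{a-i}\phi_{j-a}/\binom{j-i}{a-i}$ are polynomials in $n$ with
rational coefficients. At $n=d$ they take the integer values $\binom{d-i}{j-i}$.
So they are integers whenever $n\equiv d$ modulo a common denominator of the
coefficients.
\end{proof}

\section{Problems}

Two questions are left open by our results.

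\begin{problem}
For which $1\le a<c$ and $d\ge c+2$ does $\clerri_a$ have members for all large
admissible $n$?
\end{problem}

The first cases to consider are $a=1$, where Theorem \ref{harmonic} excludes no
value of $d$ and \cite[Conjecture 2.9]{TY} predicts existence, and
$(a,c,d)=(2,3,5)$. Our construction does not apply to them, because facets must
then share faces of size greater than $c$, and such faces are sparse.

\begin{problem}
How large must $n$ be in Theorem \ref{designs}?
\end{problem}

Our proof gives no useful bound. For $c=a+1$ the inequality (\ref{fisher}) shows
that $n\ge2c+1$ is necessary, apart from the simplex.

\end{document}
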